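# RADO'S CONJECTURE AND THE PROBLEMS OF WHITEHEAD AND SUSLIN

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that Rado's Conjecture implies that no ladder system on a stationary subset of $\omega_1$ has the 2-uniformization property, and hence that every Whitehead group of size $\aleph_1$ is free. We also show that it implies the existence of a nonspecial Aronszajn tree. In the last two sections we show that, relative to a supercompact cardinal, Rado's Conjecture is consistent with the conjunction of the Open Graph Axiom, the P-ideal dichotomy, Baumgartner's Axiom and Martin's Axiom for $\sigma$-linked partial orders. In particular, it is consistent with Suslin's Hypothesis.

## §1 Introduction

A reflection principle reduces questions about large structures to questions about structures of size $\aleph_1$. It is much less clear what such a principle says about the structures of size $\aleph_1$ themselves. In this paper we determine what Rado's Conjecture says about three classical problems at $\aleph_1$.

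A tree is *special* if it is a union of countably many antichains. *Rado's Conjecture* (RC) asserts that every nonspecial tree has a nonspecial subtree of size $\aleph_1$. Rado [R] stated it for families of intervals, and the tree form is due to Todorcevic [To2]. An abelian group $A$ is a *Whitehead group* if $\mathrm{Ext}(A,\mathbb Z)=0$. *Suslin's Hypothesis* (SH) says that there is no Suslin tree. A set of reals is *$\aleph_1$-dense* if it meets every nonempty open interval in exactly $\aleph_1$ points, and *Baumgartner's Axiom* (BA) says that any two such sets are order isomorphic [Ba1].

We consider the following questions.

**Question 1.** *Does RC decide whether every Whitehead group of size $\aleph_1$ is free?*

**Question 2.** *Is RC consistent with SH? Is it consistent with BA?*

Shelah [S1] showed that ZFC does not decide Whitehead's problem: Whitehead groups of size $\aleph_1$ are free in $L$, while $\mathrm{MA}_{\aleph_1}$ gives one that is not. Todorcevic showed that RC holds after a supercompact cardinal is Levy collapsed to $\omega_2$ [To2], that it is consistent with $2^{\aleph_0}=\aleph_2$ [To4], and that it refutes $\mathrm{MA}_{\aleph_1}$. His survey [To5] treats RC alongside two consequences of the Proper Forcing Axiom, the Open Graph Axiom (OGA) and the P-ideal dichotomy (PID). Zhang [Z] obtained the weaker Baire version of RC together with a fragment of the Proper Forcing Axiom, but that fragment refutes RC. Honzik [H1] examined the three problems above and found that they have their constructible answers in suitable Mitchell models of RC. In [H2] he obtained RC with the cardinal invariants of the random model. To our knowledge, both questions have remained open.

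We answer both positively. RC implies that Whitehead groups of size $\aleph_1$ are free (Theorem 2). On the other hand, RC is consistent with OGA, PID and BA together, and therefore with SH (Theorem 4). Here SH cannot be strengthened to "all Aronszajn trees are special" (Theorem 3).

Our arguments resemble the proof of the Main Lemma of LaBerge and Landver [LL], which they used to reflect the failure of weak collectionwise Hausdorffness. They fix an ordinal $\beta$ outside an elementary submodel and treat the possible values of an integer-valued function at $\beta$ one at a time, by a descending sequence chosen inside the submodel. This is possible because the obstruction between $\beta$ and a smaller ordinal is finite, and so belongs to the submodel. In §2 we use a similar argument to build a tree. The finite obstruction is the first difference of two ladders, which also appears in [LL, Theorem 6]. In §3 and §4 we extend a related preservation property from countably closed forcing to a large class of proper forcings.

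## §2 Ladder Systems and Whitehead Groups

Throughout, $\lambda$ is a sufficiently large regular cardinal. We begin with a form of Todorcevic's pressing down lemma for trees [To1], and include its short proof.

**Lemma 1.** *Let $T$ be a nonspecial tree in which every node has countably many predecessors, and let $y\in H(\lambda)$. Then there are a countable $M\prec H(\lambda)$ with $T,y\in M$ and a node $t$ such that all predecessors of $t$ are in $M$, and $t$ lies in no antichain of $T$ that belongs to $M$.*

*Proof.* Fix Skolem functions for $H(\lambda)$. For $s\in T$ let $M_s$ be the hull of $\{T,y\}\cup\{s':s'\le s\}$, and enumerate $M_s$ in type $\omega$.

Suppose that the lemma fails. If $t$ is not minimal, apply this to the model $\bigcup_{s<t}M_s$. We get a node $f(t)<t$ and an antichain in $M_{f(t)}$ that contains $t$. Let $n(t)$ be the index of this antichain in $M_{f(t)}$. Comparable nodes with the same values of $f$ and $n$ are then equal.

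Color each $t$ by the finite sequence $\langle n(t),n(f(t)),n(f(f(t))),\dots\rangle$, stopping when a minimal node is reached. Suppose that $t,t'$ are comparable and have the same color. Their two descending sequences of nodes lie in one chain, have the same length, and end at the same minimal node. Working upward, we see that the sequences coincide, so $t=t'$. Thus $T$ is special, a contradiction. ∎

Let $S\subseteq\omega_1$ be a stationary set of limit ordinals. A *ladder system* on $S$ is a sequence $\langle\eta_\delta:\delta\in S\rangle$, where $\eta_\delta:\omega\to\delta$ is strictly increasing and cofinal. It has the *2-uniformization property* if for all functions $c_\delta:\omega\to2$ $(\delta\in S)$ there is $u:\omega_1\to2$ such that, for every $\delta\in S$,
$$u(\eta_\delta(n))=c_\delta(n)\quad\text{for all but finitely many }n.$$

Fix a ladder system. A *colored ladder on $\delta$* is a sequence $\langle(\eta_\delta(n),c(n)):n<\omega\rangle$ with $c:\omega\to2$. Two finite or infinite sequences from $\omega_1\times2$ *clash* if they differ at some place where both are defined, and at the first such place their ordinals agree. If $\sigma$ clashes with $x$, then so does every extension of $\sigma$.

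We write $\diamondsuit_\theta(\mathrm{cof}\,\omega)$ for the assertion that there are functions $g_\gamma:\gamma\to\omega$, for $\gamma<\theta$ of cofinality $\omega$, such that every $g:\theta\to\omega$ satisfies $g\restriction\gamma=g_\gamma$ for stationarily many $\gamma$.

**Theorem 1.** *Let $\theta>2^{\aleph_0}$ be regular and assume $\diamondsuit_\theta(\mathrm{cof}\,\omega)$. Given a ladder system on a stationary set $S\subseteq\omega_1$, there is a nonspecial tree $(T,<_T)$ with $T\subseteq\theta$ and root $0$, in which each node $\gamma\ne0$ is labeled by a colored ladder $x_\gamma$ on some $\delta_\gamma\in S$, such that the following hold. Here $\delta_0=0$, and $C_\gamma$ is the set of predecessors of $\gamma$.*

(a) *$C_\gamma\subseteq\gamma$, and $C_\gamma\cup\{\gamma\}$ is a countable closed set of ordinals.*

(b) *If $\beta<_T\gamma$, then $\delta_\beta<\delta_\gamma$. If $\gamma\neq0$ and $C_\gamma$ has no maximum, then $\delta_\gamma=\sup\{\delta_\beta:\beta\in C_\gamma\}$.*

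(c) *If $0<_T\beta<_T\gamma$, then $x_\beta$ and $x_\gamma$ clash.*

*Proof.* For a node $\beta$ and a finite sequence $\sigma$ from $\omega_1\times2$, let
$$T(\beta,\sigma)=\{\gamma>_T\beta:\ \sigma\subseteq x_{\gamma'}\text{ whenever }\beta<_T\gamma'\le_T\gamma\}.$$

We build $T$ by recursion on $\gamma<\theta$. List all pairs $(\beta,x)$, where $\beta<\theta$ and $x$ is a colored ladder, so that each pair is considered at unboundedly many successor ordinals $\gamma>\beta$. Suppose that $(\beta,x)$ is considered at $\gamma$. If $\beta\in T$, we make $\gamma$ an immediate successor of $\beta$ with label $x$, provided this respects (b) and (c).

Suppose that $\gamma$ has cofinality $\omega$. We look for a downward closed chain $C\subseteq T\cap\gamma$, cofinal in $\gamma$, and a colored ladder $x$, such that setting $C_\gamma=C$ and $x_\gamma=x$ respects (a)–(c) and the following condition.

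$(*)$ For every $k<\omega$, either $g_\gamma$ takes the value $k$ on $C_\gamma$, or there are $\beta$ and $\sigma$ such that $\gamma\in T(\beta,\sigma)$ and $g_\gamma$ omits the value $k$ on $T(\beta,\sigma)\cap\gamma$.

If such $C$ and $x$ exist, we choose a pair and put $\gamma$ into $T$. All other nonzero ordinals are left out of $T$.

Assume, toward a contradiction, that $g:\theta\to\omega$ is one-to-one on chains of $T$. Choose $N\prec H(\lambda)$ containing $g$, the labeled tree and the ladder system, such that $\gamma=N\cap\theta$ is an ordinal of cofinality $\omega$ and $g\restriction\gamma=g_\gamma$. Note that $\omega_1\subseteq N$.

**Claim.** *$\gamma\in T$.*

*Proof.* Since $S$ is stationary, there is a countable $M\prec N$ containing the same parameters, such that $M\cap\theta$ is cofinal in $\gamma$ and $\delta=M\cap\omega_1\in S$. Fix ordinals $\xi_k\in M$ $(k<\omega)$ cofinal in $\gamma$.

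We choose nodes $\beta_j\in M$ and sequences $\sigma_j$ of length $j$, starting from $\beta_0=0$ and $\sigma_0=\emptyset$. The ordinals of $\sigma_j$ will be $\eta_\delta(0),\dots,\eta_\delta(j-1)$, and $\sigma_j$ will clash with the label of every nonzero node $\le_T\beta_j$. Given $\beta_j$ and $\sigma_j$, let
$$\tau_i=\sigma_j{}^\frown(\eta_\delta(j),i)\qquad(i=0,1).$$
These finite sequences belong to $M$, and hence so does $T(\beta_j,\tau_0)$.

*Case 1: $j=2k$.* If $g$ takes the value $k$ on $T(\beta_j,\tau_0)$, choose $\beta_{j+1}\in M\cap T(\beta_j,\tau_0)$ with $g(\beta_{j+1})=k$, and let $\sigma_{j+1}=\tau_1$. Otherwise let $\beta_{j+1}=\beta_j$ and $\sigma_{j+1}=\tau_0$.

*Case 2: $j=2k+1$.* We have $\delta_{\beta_j}<\delta$, so every colored ladder on $\delta$ that extends $\tau_0$ is a legal label for an immediate successor of $\beta_j$. Thus $T(\beta_j,\tau_0)$ is unbounded in $\theta$. Choose $\beta_{j+1}\in M\cap T(\beta_j,\tau_0)$ above $\xi_k$, and let $\sigma_{j+1}=\tau_1$.

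In both cases the labels of any newly added nodes extend $\tau_0$, and so clash with $\tau_1$. The construction can therefore continue.

Let $C=\{\beta:\beta\le_T\beta_j\text{ for some }j\}$ and $x=\bigcup_j\sigma_j$. Then $C\subseteq M$, $C$ is cofinal in $\gamma$, and $C\cup\{\gamma\}$ is closed. The sequence $x$ is a colored ladder on $\delta$ that clashes with every label on $C$. We have $\delta_\beta<\delta$ for $\beta\in C$, and Case 2 gives $\delta_{\beta_{2k+2}}>\eta_\delta(2k+1)$. So (a)–(c) are respected.

For each $j$, both $x$ and the labels of all nodes of $C$ above $\beta_j$ extend $\sigma_j$. Hence step $2k$ secures $(*)$ for $k$. A suitable pair therefore exists, and $\gamma$ was put into $T$. ∎

The pair actually chosen at $\gamma$ satisfies $(*)$. Let $k=g(\gamma)$. Since $g$ is one-to-one on chains, it omits $k$ on $C_\gamma$. So there are $\beta$ and $\sigma$ such that $\gamma\in T(\beta,\sigma)$ and $g$ omits $k$ on $T(\beta,\sigma)\cap\gamma$. But $\beta,\sigma\in N$, so by elementarity $g$ omits $k$ on all of $T(\beta,\sigma)$. This contradicts $g(\gamma)=k$. ∎

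We use two published results.

**Fact 1.** *RC implies $\diamondsuit_\theta(\mathrm{cof}\,\omega)$ for $\theta=\beth_{\omega_1}^+$.*

Indeed, RC implies the Singular Cardinal Hypothesis [To4], so $2^\mu=\mu^+$ for $\mu=\beth_{\omega_1}$. By Shelah's theorem [S3], if $\mu$ is uncountable and $2^\mu=\mu^+$, then diamond holds on every stationary set of ordinals below $\mu^+$ whose cofinalities differ from $\mathrm{cf}(\mu)$.

**Fact 2** (Shelah [S2]; see also [EMS] and [EM, Chapter XIII]). *If there is a nonfree Whitehead group of size $\aleph_1$, then some ladder system on a stationary subset of $\omega_1$ has the 2-uniformization property.*

**Theorem 2.** *Assume RC. Then no ladder system on a stationary subset of $\omega_1$ has the 2-uniformization property. Consequently, every Whitehead group of size $\aleph_1$ is free.*

*Proof.* Suppose that $\langle\eta_\delta:\delta\in S\rangle$ has the property. Let $T$ be the tree given by Fact 1 and Theorem 1. By RC it has a nonspecial subtree $T'=\{t_\xi:\xi<\omega_1\}$, which we may take to be downward closed.

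For $\delta\in S$, let $L_\delta$ be the set of $t\in T'$ such that $\delta_t=\delta$ and $t$ is in the closure of the set of ordinals $\{t_\xi:\xi<\delta\}$. The closure of a countable set of ordinals is countable. So we can partition $L=\bigcup_{\delta\in S}L_\delta$ into sets $L^i$ $(i<\omega)$, each containing at most one node from each $L_\delta$.

Write $c_t$ for the sequence of second coordinates of $x_t$. By uniformization, for each $i$ there is $u_i:\omega_1\to2$ such that every $t\in L^i$ has an $m_t<\omega$ with
$$u_i(\eta_{\delta_t}(n))=c_t(n)\qquad(n\ge m_t).$$
For $t\in L^i$ put $h(t)=(i,m_t,c_t\restriction m_t)$.

Suppose that $h(s)=h(t)$. Then $c_s$ and $c_t$ agree below $m_t$, and they agree at every $n\ge m_t$ with $\eta_{\delta_s}(n)=\eta_{\delta_t}(n)$. So $x_s$ and $x_t$ do not clash. By (c), each fiber of $h$ is an antichain.

Apply Lemma 1 to $T'$, with $h$, the labels and the enumeration as parameters. We get $M$ and $t$; let $\delta=M\cap\omega_1$. The node $t$ is not the root. It is also not an immediate successor, since the immediate successors of a node in $M$ form an antichain in $M$. By (a) and (b),
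$$t=\sup C_t\qquad\text{and}\qquad\delta_t=\sup\{\delta_s:s\in C_t\}\le\delta.$$
The set $\{s\in T':\delta_s=\delta_t\}$ is an antichain containing $t$, so $\delta_t\notin M$. Hence $\delta_t=\delta$.

Since $C_t\subseteq M\cap T'=\{t_\xi:\xi<\delta\}$, it follows that $t\in L_\delta$. But then $t$ lies in a fiber of $h$, which is an antichain belonging to $M$. This is a contradiction. The last assertion follows from Fact 2. ∎

The usual proof that RC refutes $\mathrm{MA}_{\aleph_1}$ gives a nonspecial tree of size $\aleph_1$ with no uncountable chain, but gives no control over the size of its levels. Clause (a) supplies this control.

**Theorem 3.** *RC implies that there is a nonspecial Aronszajn tree.*

*Proof.* Take any ladder system on the countable limit ordinals, and let $T$ and $T'$ be as in the last proof.

We first check that every chain of $T$ is countable. Two labels on a chain that agree below $n$ have the same ordinal in place $n$. So these labels have at most $2^n$ initial segments of length $n$, and they involve only countably many ordinals. Thus the ordinals $\delta_\gamma$ are bounded along the chain, and they are distinct by (b).

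Write $T'$ as a continuous increasing union of countable downward closed sets, and list the successive differences in their order as ordinals. This gives a one-to-one enumeration $T'=\{t_\xi:\xi<\omega_1\}$ in which $t_\xi<_Tt_\zeta$ implies $\xi<\zeta$. Fix one-to-one functions $e_\zeta:\zeta\to\omega$ $(\zeta<\omega_1)$, any two of which agree at all but finitely many points of their common domain (see [K, II.5.9]).

For $t=t_\rho$ define $f_t:\rho+1\to\omega\cup\{*\}$ by
$$f_t(\xi)=\begin{cases}*&\text{if }t_\xi\le_Tt,\\ e_\zeta(\xi)&\text{otherwise, where }\zeta>\xi\text{ is least with }t_\zeta\le_Tt.\end{cases}$$
Let $A$ be the tree of all initial segments of the functions $f_t$. If $s<_Tt$, then $f_s\subsetneq f_t$. So $A$ is nonspecial and has height $\omega_1$.

Fix $\alpha<\omega_1$. At most one $f_t$ has domain $\alpha$, so consider $t=t_\rho$ with $\rho\ge\alpha$. Let $b=\{t_\xi:\xi<\alpha,\ t_\xi\le_Tt\}$, an initial segment of $C_t$. Let $\zeta\ge\alpha$ be least with $t_\zeta\le_Tt$. Then $f_t\restriction\alpha$ is determined by $b$ and $e_\zeta\restriction\alpha$, and there are only countably many possibilities for $e_\zeta\restriction\alpha$.

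If $b$ has a maximum, then $b$ is determined by it. If $b$ is nonempty and has no maximum, then by (a) we have $b=C_\beta$, where $\beta=\sup b$. In either case $b$ is determined by a point of the closure of $\{t_\xi:\xi<\alpha\}$. So level $\alpha$ of $A$ is countable.

Finally, suppose that all proper initial segments of some $f:\omega_1\to\omega\cup\{*\}$ are in $A$. The set $\{t_\xi:f(\xi)=*\}$ is a chain, and so is countable. Hence $f$ omits $*$ on a final segment of $\omega_1$. On each bounded interval in that final segment, $f$ agrees with a single $e_\zeta$. So $f$ maps the final segment one-to-one into $\omega$, which is impossible. ∎

## §3 Adhesive Partial Orders

We now isolate a property of countably closed forcing, stated by analogy with the Main Lemma of [LL], and show that it is preserved in iterations.

Let $M\prec H(\lambda)$ be countable, let $\mu\in M$ be an ordinal, and let $\beta<\mu$ and $R\subseteq M\cap\mu$. We say that $\beta$ *adheres to $R$ over $M$* if every $Y\in M$ with $\beta\in Y\subseteq\mu$ meets $R$. A condition $q$ in a partial order $\mathbb P\in M$ is *$(M,\beta,R)$-generic* if it is $(M,\mathbb P)$-generic and forces that $\beta$ adheres to $R$ over $M[\dot G]$.

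We call $\mathbb P$ *adhesive* if for every sufficiently large regular $\lambda$ there is $y\in H(\lambda)$ with the following property. Whenever $M\prec H(\lambda)$ is countable, $\mathbb P,y\in M$, and $\beta$ adheres to $R$ over $M$, every $p\in\mathbb P\cap M$ has an $(M,\beta,R)$-generic extension.

Taking $\beta=0$ and $R=\{0\}$, we see that adhesive partial orders are proper. The part of an adhesive partial order below a condition is adhesive.

**Lemma 2.** *A nonspecial tree remains nonspecial after adhesive forcing.*

*Proof.* We may assume that the set of nodes is an ordinal $\mu$. Since $\omega_1$ is preserved, we may also assume that the tree has no uncountable chain. Suppose that $p$ forces that $\dot g:\mu\to\omega$ is one-to-one on chains.

Apply Lemma 1 with all relevant parameters, obtaining $M$ and a node $\beta$. Let $R$ be the set of predecessors of $\beta$. If $\beta\in Y\subseteq\mu$ and $Y\in M$, then the minimal nodes of $Y$ form an antichain in $M$. So $\beta$ is not minimal in $Y$. Thus $\beta$ adheres to $R$ over $M$.

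An $(M,\beta,R)$-generic $q\le p$ forces that the fiber of $\dot g$ containing $\beta$ meets $R$. This is a contradiction. ∎

**Lemma 3.** *Suppose that $q\in\mathbb P$ has the following property.*

$(**)$ *Whenever $r\le q$, $D\in M$, $D\subseteq\mathbb P\times\mu$ and $(r,\beta)\in D$, there is $(r',\alpha)\in D\cap M$ such that $\alpha\in R$ and $r'$ is compatible with $r$.*

*Then $q$ is $(M,\beta,R)$-generic.*

*Proof.* For a dense open set $D_0\in M$, apply $(**)$ to $D_0\times\mu$. This shows that $q$ is $(M,\mathbb P)$-generic. For a name $\dot Y\in M$, apply $(**)$ to $\{(r,\alpha):r\Vdash\alpha\in\dot Y\}$. This shows that every $r\le q$ forcing $\beta\in\dot Y$ has an extension forcing $\dot Y\cap R\ne\emptyset$. ∎

**Lemma 4.** *Countably closed partial orders and $\sigma$-linked partial orders are adhesive.*

*Proof.* Let $\mathbb P$ be countably closed. Enumerate as $\dot Y_n$ the names in $M$ for subsets of $\mu$. We build a descending sequence $p=p_0\ge p_1\ge\cdots$ of conditions in $M$ that meets every dense open set in $M$. At step $n$, consider
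$$Y=\{\alpha<\mu:\exists p'\le p_n\ (p'\Vdash\alpha\in\dot Y_n)\}\in M.$$
If $\beta\notin Y$, then $p_n\Vdash\beta\notin\dot Y_n$. If $\beta\in Y$, pick $\alpha\in Y\cap R$ and let $p_{n+1}$ force $\alpha\in\dot Y_n$. Any lower bound of the sequence is $(M,\beta,R)$-generic.

Now let $\mathbb P=\bigcup_nL_n$, where each $L_n$ is linked and $\langle L_n:n<\omega\rangle\in M$. We show that every condition satisfies $(**)$. Given $(r,\beta)\in D$ with $r\in L_n$, the set $\{\alpha:\exists r'\in L_n\ (r',\alpha)\in D\}$ belongs to $M$ and contains $\beta$. So it contains some $\alpha\in R$, and a witness $r'$ can be found in $M$. ∎

The proof of the next lemma adds one step to Shelah's proof that properness is preserved, for which we follow [J, Lemma 31.17]. Miyamoto [Mi] proved a theorem of the same kind for Suslin trees.

**Main Lemma.** *A countable support iteration of adhesive partial orders is adhesive.*

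*Proof.* Let the iteration be $\langle\mathbb P_\xi,\dot{\mathbb Q}_\xi:\xi<\varepsilon\rangle$, with limit $\mathbb P_\varepsilon$. Take $\lambda$ so large that it is forced to be sufficiently large for every iterand. Choose names for the corresponding parameters $y$. Let $M$ contain the iteration and the sequence of these names, and let $\beta$ adhere to $R$ over $M$. We prove the following by induction on $\zeta\in M$, $\zeta\le\varepsilon$. The case $\xi=0$, $\zeta=\varepsilon$ gives the lemma.

$(\dagger)$ Let $\xi\le\zeta$ be in $M$, let $q\in\mathbb P_\xi$ be $(M,\beta,R)$-generic, and suppose that $q$ forces "$\dot p\in\mathbb P_\zeta\cap M$ and $\dot p\restriction\xi\in\dot G_\xi$". Then there is an $(M,\beta,R)$-generic $q'\in\mathbb P_\zeta$ such that $q'\restriction\xi=q$ and $q'\Vdash\dot p\in\dot G_\zeta$.

If $\zeta$ is a successor, the induction hypothesis reduces us to the case $\zeta=\xi+1$. When $q\in G_\xi$, the model $M[G_\xi]$ is elementary in $H(\lambda)^{V[G_\xi]}$, and $\beta$ adheres to $R$ over it. Let $q'(\xi)$ name an $(M[G_\xi],\beta,R)$-generic extension of $p(\xi)$. This works because $M[G_{\xi+1}]$ is the extension of $M[G_\xi]$ by the generic filter on $\mathbb Q_\xi$.

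Suppose that $\zeta$ is a limit and $\xi<\zeta$. Choose $\xi=\xi_0<\xi_1<\cdots$ in $M$, cofinal in $M\cap\zeta$. Enumerate as $D_n$ the dense open subsets of $\mathbb P_\zeta$ in $M$, and as $\dot Y_n$ the $\mathbb P_\zeta$-names in $M$ for subsets of $\mu$. We construct $(M,\beta,R)$-generic conditions $q_n\in\mathbb P_{\xi_n}$ and names $\dot p_n$ such that
$$q_n\Vdash\text{“}\dot p_n\in\mathbb P_\zeta\cap M\text{ and }\dot p_n\restriction\xi_n\in\dot G_{\xi_n}\text{”}.$$
Start with $q_0=q$ and $\dot p_0=\dot p$.

Given $q_n$ and $\dot p_n$, work in $V[G_{\xi_n}]$ with $q_n\in G_{\xi_n}$. Let
$$D'=\{p'\in D_n:p'\le p_n,\ p'\restriction\xi_n\in G_{\xi_n}\},$$
$$Y'_n=\{\alpha<\mu:\exists p'\in D'\ (p'\Vdash\alpha\in\dot Y_n)\}.$$
Both sets belong to $M[G_{\xi_n}]$, and $D'$ is nonempty. Also $M[G_{\xi_n}]\cap\mathbb P_\zeta=M\cap\mathbb P_\zeta$.

If $\beta\in Y'_n$, adherence gives $\alpha\in Y'_n\cap R$, and we choose $p_{n+1}\in D'\cap M$ forcing $\alpha\in\dot Y_n$. Otherwise we choose any $p_{n+1}\in D'\cap M$. Back in $V$, apply the induction hypothesis to $q_n$ and $\dot p_{n+1}\restriction\xi_{n+1}$ to obtain $q_{n+1}$.

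Let $q'=\bigcup_nq_n$. Exactly as in the proof for properness, $q'$ forces $\dot p_n\in\dot G_\zeta$ for every $n$. In particular $q'$ is $(M,\mathbb P_\zeta)$-generic.

Suppose that $q'\in G_\zeta$ and that $\beta$ is in the interpretation $Y_n$ of $\dot Y_n$. Some $p'\in G_\zeta\cap D_n$ below $p_n$ forces this, so $\beta\in Y'_n$. By the choice of $p_{n+1}$, the set $Y_n$ meets $R$. ∎

## §4 Independence Results

OGA is the following statement. If $Z$ is a separable metric space and $E\subseteq Z^2$ is open, symmetric and irreflexive, then either $Z$ is a countable union of $E$-independent sets, or $Z$ contains an uncountable $E$-clique.

An ideal $\mathcal I$ of countable subsets of a set $Z$, containing the finite sets, is a *P-ideal* if any countably many members of $\mathcal I$ are almost contained in a single member. A set is *orthogonal* to $\mathcal I$ if it meets each member of $\mathcal I$ in a finite set. PID says that for every P-ideal $\mathcal I$ on $Z$, either $Z$ is a countable union of sets orthogonal to $\mathcal I$, or there is an uncountable $X\subseteq Z$ with $[X]^{\omega}\subseteq\mathcal I$. PID implies SH [AT].

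We force instances of these axioms, and of BA, by variants of Todorcevic's partial orders with elementary submodels as side conditions [To3]. For BA we also use the idea from [ARS] of separating a real from its image by a submodel. Kuzeljević and Todorcevic [KT] earlier forced PID while keeping almost Suslin trees nonspecial. To preserve all nonspecial trees, we let each side condition name a countable set that all later models must include.

We treat three cases together. In each there are a set $Z$, a symmetric relation $E$ on $Z$, and a notion of $z\in Z$ being *admissible* over a countable model $K$.

**(O)** $E$ is an open graph on a separable metric space $Z$, with a fixed countable base. The $\sigma$-ideal $\mathcal J$ generated by the independent sets does not contain $Z$. An element $z$ is admissible over $K$ if $z\notin\bigcup(\mathcal J\cap K)$.

**(P)** $\mathcal I$ is a P-ideal on $Z$, and $E$ is the relation $\ne$. The $\sigma$-ideal $\mathcal J$ generated by the sets orthogonal to $\mathcal I$ does not contain $Z$. Admissibility is defined as in (O). For each countable set $N$ used below, fix $a_N\in\mathcal I$ that almost contains every member of $\mathcal I\cap N$.

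**(B)** $A$ and $B$ are $\aleph_1$-dense sets of reals, and $Z=A\times B$, with the base of rational rectangles. We let $(a,b)\,E\,(a',b')$ if $(a-a')(b-b')>0$. A pair $(a,b)$ is admissible over $K$ if exactly one of $a,b$ is in $K$.

Choose an uncountable regular $\chi_0$ such that $H(\chi_0)$ contains $\mathcal P(Z)$ and the data of the case: $Z$, $E$, and whichever of $\mathcal I$, $\mathcal J$, $A$, $B$ and the base are present. Let $\chi_1=|H(\chi_0)|^+$. Conditions are made from two kinds of items, which we regard as distinct.

- A *marker* is a pair $(N,P)$, where $N\prec H(\chi_1)$ is countable and contains $H(\chi_0)$ and the data, and $P$ is countable with $N\cap H(\chi_0)\subseteq P\subseteq H(\chi_0)$.
- A *point* is a pair $(K,z)$, where $K\prec H(\chi_0)$ is countable and contains the data, and $z$ is admissible over $K$. In all three cases this implies $z\notin K$.

We say that an item $u$ *precedes* an item $u'$ in the following three situations.

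1. $u'=(N',P')$ is a marker and $u\in N'$.
2. $u=(N,P)$ is a marker, $u'=(K',z')$ is a point, and $P\subseteq K'$. In case (B) we also require that neither coordinate of $z'$ is in $N$.
3. $u=(K,z)$ and $u'=(K',z')$ are points, $K\cup\{z\}\subseteq K'$, and $z\,E\,z'$.

This relation is asymmetric. Let $\mathbb Q$ be the set of finite sets of items that can be listed so that each item precedes all later ones. Order $\mathbb Q$ by reverse inclusion. In case (P), we add one requirement for $q\le p$: whenever a point $(K,z)\in q\setminus p$ precedes a marker $(N,P)\in p$, we must have $z\in a_N$.

**Lemma 5.** *In each of the three cases, $\mathbb Q$ is adhesive.*

*Proof.* Let $M$ contain $\mathbb Q$, $H(\chi_0)$, $H(\chi_1)$ and the data. Let $\beta<\mu$ adhere to $R$ over $M$, and let $p\in\mathbb Q\cap M$. Choose a countable $M^+\prec H(\lambda)$ with $M\cup\{\beta\}\subseteq M^+$, and put
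$$m=\bigl(M\cap H(\chi_1),\ M^+\cap H(\chi_0)\bigr).$$
Then $q=p\cup\{m\}$ is a condition extending $p$. We verify $(**)$ for $q$.

Let $r\le q$ and $(r,\beta)\in D\in M$. Let $r_0$ be the set of items of $r$ that precede $m$, so that $r_0\in M$. Let $(K_i,z_i)$ $(i<n)$ be the points of $r\setminus r_0$, in order, and write $\bar z=\langle z_i:i<n\rangle$. Then
$$M^+\cap H(\chi_0)\subseteq K_i\quad\text{and}\quad\bar z\restriction i\in K_i\qquad(i<n).$$

For $\alpha<\mu$, let $F_\alpha$ be the set of $\bar w\in Z^n$ for which there is a condition $r'$ with the following properties:

- $(r',\alpha)\in D$;
- $r_0$ is an initial segment of $r'$;
- $\bar w$ lists, in order, the second coordinates of the points of $r'\setminus r_0$.

Then $\langle F_\alpha:\alpha<\mu\rangle\in M$ and $\bar z\in F_\beta$.

**Claim.** *There are $\alpha\in R$ and $\bar w\in F_\alpha\cap M$ such that $w_i\,E\,z_j$ for all $i,j<n$. In case (P) we can also have $w_i\in a_N$ for every $i<n$ and every marker $(N,P)\in r\setminus r_0$.*

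The Claim suffices. Choose $r'\in M$ witnessing $\bar w\in F_\alpha$. Every item of $r'$ belongs to $M\cap H(\chi_1)$, and its countable components are subsets of $M$. Together with the Claim, this shows that every item of $r'$ precedes every item of $r\setminus r_0$. So $r'\cup r$ is a condition. It extends both $r'$ and $r$; in case (P), this is what the second sentence of the Claim guarantees.

*Proof of the Claim.* In case (P) let $F^n_\alpha=F_\alpha$. In the other two cases, choose basic open sets $V_i\ni z_i$ with $V_i\times V_j\subseteq E$ for $i\ne j$, and let $F^n_\alpha=F_\alpha\cap\prod_{i<n}V_i$.

By downward induction on $i$ we define sets $F^i_\alpha\subseteq Z^i$ so that
$$\langle F^i_\alpha:\alpha<\mu\rangle\in M\qquad\text{and}\qquad\bar z\restriction i\in F^i_\beta.$$
Suppose that the sets $F^{i+1}_\alpha$ are given. Since $\beta\in M^+$, we have $F^{i+1}_\beta\in M^+\cap H(\chi_0)\subseteq K_i$. Hence
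$$W=\{z:(\bar z\restriction i)^\frown z\in F^{i+1}_\beta\}$$
belongs to $K_i$, and it contains $z_i$.

*Case (O).* The elements of $W$ with no neighbor in $W$ form an independent set that belongs to $K_i$. So $z_i$ has a neighbor in $W$. Choose a basic open set $U_i$ that meets $W$ and satisfies $U_i\times\{z_i\}\subseteq E$. Let
$$F^i_\alpha=\{\bar w:\exists z\in U_i\ (\bar w^\frown z\in F^{i+1}_\alpha)\}.$$

*Case (P).* By admissibility, $W\notin\mathcal J$. Let
$$F^i_\alpha=\bigl\{\bar w:\{z:\bar w^\frown z\in F^{i+1}_\alpha\}\notin\mathcal J\bigr\}.$$

*Case (B).* Write $z_i=(a_i,b_i)$. Suppose that $a_i\in K_i$ and $b_i\notin K_i$; the other possibility is symmetric. The set $\{b:(a_i,b)\in W\}$ belongs to $K_i$, so $b_i$ is neither its maximum nor its minimum. Choose rationals $s_i<b_i<s'_i$ such that this set has elements below $s_i$ and above $s'_i$. Let $F^i_\alpha$ be the set of $\bar w$ for which there are $a$, $b<s_i$ and $b'>s'_i$ with both $\bar w^\frown(a,b)$ and $\bar w^\frown(a,b')$ in $F^{i+1}_\alpha$.

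This completes the induction. The set $\{\alpha<\mu:\emptyset\in F^0_\alpha\}$ belongs to $M$ and contains $\beta$, so it contains some $\alpha\in R$. Fix this $\alpha$. We choose $w_0,w_1,\dots,w_{n-1}$ in $M$, keeping $\bar w\restriction i\in F^i_\alpha$.

In case (O), choose $w_i\in U_i$. Then $w_i\,E\,z_i$.

In case (B), with the same convention as above, choose witnesses $a,b,b'\in M$. Since $a_i\notin M$, we have $a\ne a_i$. Let $w_i=(a,b)$ if $a<a_i$, and let $w_i=(a,b')$ if $a>a_i$. Again $w_i\,E\,z_i$.

In both of these cases $w_i\in V_i$, so $w_i\,E\,z_j$ for $j\ne i$ as well.

In case (P), the set of available values for $w_i$ belongs to $M$ and is not orthogonal to $\mathcal I$. So it includes an infinite $c\in\mathcal I\cap M$. Now $c\subseteq M$, and $c$ is almost contained in $a_N$ for each of the finitely many markers $(N,P)\in r\setminus r_0$. Choose $w_i\in c$ belonging to all these $a_N$. Since no $z_j$ is in $M$, we have $w_i\ne z_j$. ∎

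This proves Lemma 5. ∎

Let $\dot X$ name the set of all $z$ such that some point $(K,z)$ occurs in a condition of the generic filter.

**Lemma 6.** *In cases (O) and (P), some condition forces that $\dot X$ is uncountable. In case (O), $\dot X$ is forced to be a clique. In case (P), every countable subset of $\dot X$ is forced to be contained in a member of $\mathcal I$. In case (B), each $a\in A$ occurs as a first coordinate, and each $b\in B$ as a second coordinate, in a dense set of conditions.*

*Proof.* Take $M$, $M^+$ and $m$ as in the last proof, with $\beta=0$ and $R=\{0\}$. In cases (O) and (P) there is a $z$ admissible over $K=M^+\cap H(\chi_0)$. The condition $\{m,(K,z)\}$ is $(M,\mathbb Q)$-generic and forces $\dot X\not\subseteq M$. So it forces that $\dot X$ is uncountable. The assertion about cliques is clear.

In case (P), suppose that $p$ forces that $\dot c$ is a countable subset of $\dot X$. Choose $M$ containing $p$ and $\dot c$, and write $m=(N,P)$. Then $p\cup\{m\}$ forces $\dot c\subseteq M$. In any extension of this condition, a point $(K,z)$ with $z\in M$ precedes $m$. So $p\cup\{m\}$ forces that $\dot c$ is contained in $a_N\cup\{z:\exists K\ (K,z)\in p\}$, which is in $\mathcal I$.

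In case (B), suppose that $a\in A$ is not a first coordinate in $p$. The points of $p$ form a finite increasing function. So there is a rational interval $I$ such that this function stays increasing when any pair $(a,b)$ with $b\in I$ is added.

Let $(N,P)$ be the first marker of $p$ with $a\in N$, and let $p^-$ be the set of items that precede it. If there is no such marker, let $p^-=p$, and make the following choices in $V$ instead of in $N$.

Working in $N$, choose a countable $K\prec H(\chi_0)$ that contains $a$ and the data, that includes $P'$ for each marker $(N',P')\in p^-$, and that includes $K'\cup\{z'\}$ for each point $(K',z')\in p^-$. Since $B\cap I$ is uncountable, we can then choose $b\in B\cap I\cap N$ outside $K$ and outside the first coordinate of every marker in $p^-$.

The point $(K,(a,b))$ is preceded by every item of $p^-$. It precedes the remaining items of $p$, because it belongs to $N$ and $N\cap H(\chi_0)\subseteq P$. So it can be added to $p$. The argument for $b\in B$ is symmetric. ∎

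The rest of the argument is the combination of forcing and reflection used in [To2] and [LL].

**Theorem 4.** *Assume that $\kappa$ is a supercompact cardinal. Then there is a forcing extension in which $2^{\aleph_0}=\aleph_2=\kappa$, and in which RC, OGA, PID, BA and Martin's Axiom for $\sigma$-linked partial orders all hold. In particular, RC is consistent with SH.*

*Proof.* Let $\Gamma$ be the class of partial orders that are countably closed, or $\sigma$-linked, or equal to the part below some condition of one of the partial orders $\mathbb Q$ above. By Lemmas 4 and 5, ZFC proves that every member of $\Gamma$ is adhesive.

Fix a Laver function $\ell:\kappa\to V_\kappa$. Let $\mathbb P$ be the countable support iteration of length $\kappa$ that forces with $\ell(\xi)$ at stage $\xi$ if this names a member of $\Gamma$, and otherwise collapses $\xi+\omega_1$ to size $\aleph_1$ with countable conditions. Then $\mathbb P$ is proper, is $\kappa$-c.c., has size $\kappa$, and makes $\kappa=\omega_2$. Let $G$ be $\mathbb P$-generic over $V$.

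Membership in $\Gamma$ can be verified in any sufficiently large $H(\nu)$. So the usual consistency proof for the Proper Forcing Axiom [J, Theorem 31.21] applies to $\Gamma$. It shows that in $V[G]$, for every member of $\Gamma$ and every family of $\aleph_1$ dense sets, some filter meets them all.

This gives Martin's Axiom for $\sigma$-linked partial orders, and $2^{\aleph_0}=\aleph_2$. The dense sets of Lemma 6 give BA. For OGA, work below a condition forcing that $\dot X$ is uncountable, and decide all values of a name $\dot e$ for an injection of $\omega_1$ into $\dot X$. The result is an uncountable clique. For PID, do the same, and also decide, for each $\xi<\omega_1$, a member of $\mathcal I$ that contains $\dot e[\xi]$.

It remains to prove RC. In $V[G]$, let $T$ be a nonspecial tree. We may assume that its set of nodes is a cardinal $\mu\ge\kappa$. Let $j:V\to V'$ be an elementary embedding with critical point $\kappa$, such that $j(\kappa)>\mu$ and ${}^\mu V'\subseteq V'$. Then $T\in V'[G]$, and $T$ is nonspecial there.

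By the factor lemma for countable support iterations [Ba2], the quotient $j(\mathbb P)/G$ is equivalent in $V'[G]$ to a countable support iteration of members of $\Gamma$. By the Main Lemma, this iteration is adhesive in $V'[G]$. Let $H$ be generic for the quotient over $V[G]$. By Lemma 2, $T$ is nonspecial in $V'[G][H]$. It has size $\aleph_1$ there, since $\mu<j(\kappa)$.

Since $j$ is the identity on $\mathbb P$, it extends to an elementary embedding $j^*:V[G]\to V'[G][H]$. The map $j\restriction\mu$ belongs to $V'$, and it is an isomorphism of $T$ onto a subtree of $j^*(T)$. So in $V'[G][H]$, the tree $j^*(T)$ has a nonspecial subtree of size $\aleph_1$. By elementarity, the same is true of $T$ in $V[G]$. ∎

**Remark.** In the Levy collapse model of RC, $\diamondsuit$ holds, so SH and BA fail. Thus RC decides neither of them, although it decides Whitehead's problem at $\aleph_1$. By Theorems 2 and 3, the model of Theorem 4 has a nonspecial Aronszajn tree and no nonfree Whitehead group of size $\aleph_1$. So OGA, PID, BA and Martin's Axiom for $\sigma$-linked partial orders together imply neither that all Aronszajn trees are special nor that such a group exists.

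Subgroups of Whitehead groups are Whitehead groups. So under RC, every subgroup of size at most $\aleph_1$ of a Whitehead group is free. Our argument gives nothing further for larger groups, and we leave this case open.

**Question 3.** *Does RC imply that every Whitehead group, of any size, is free?*
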